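\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb, amsthm, amsmath, amsfonts}
\usepackage{hyperref}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{addendum}[theorem]{Addendum}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{quinn}{Quinn's Handle Straightening Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P^2}
\newcommand{\CPb}{\overline{\mathbb{C}P^2}}
\DeclareMathOperator{\inter}{int}

\title{Large $\mathbb{R}^4$'s with prescribed Taylor invariant in Stein surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every simply connected Stein surface with nonzero intersection form contains uncountably many large exotic $\R^4$'s. If the surface is not spin, then it contains $\R^4$'s with every value of the Taylor invariant, including $\infty$, and each positive finite value occurs for a continuum of compact equivalence classes. This applies, for instance, to the disk bundle over $S^2$ with Euler number $-3$. It strengthens a theorem of Bennett, who realized an unbounded set of values using a sequence of specially constructed Stein surfaces. The proofs work in any simply connected smooth $4$-manifold, and they include an intermediate value theorem for the Taylor invariant.
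\end{abstract}

\maketitle

\section{Introduction}

An exotic $\R^4$ is called \textit{large} if it has a compact subset with no neighborhood that embeds smoothly in the standard $\R^4$. Such an $\R^4$ cannot fit in a coordinate chart, so whether a $4$-manifold contains one is a global question. The question has particular interest for Stein surfaces. Their adjunction inequalities restrict the smooth submanifolds they can contain, and a large $\R^4$ that does lie in a Stein surface can be used to change smooth structures without losing these inequalities. In this paper we give conditions on the intersection form of a simply connected Stein surface that force it to contain large $\R^4$'s, and we determine the sizes of the $\R^4$'s that it contains when it is not spin.

Size is usually measured in two ways. Following Gompf \cite{G2}, one writes $R\leq R'$ if every compact subset of $R$ embeds in $R'$, and calls $R$ and $R'$ \textit{compactly equivalent} if $R\leq R'\leq R$. The end-periodic gauge theory of Taubes \cite{Tau} shows that there are uncountably many compact equivalence classes. A coarser measure is the \textit{Taylor invariant} $\gamma(R)\in\Z^{\geq0}\cup\{\infty\}$ of \cite{Tay}, which records how large a closed spin manifold of signature zero must be to receive the compact subsets of $R$. Any $\R^4$ with $\gamma>0$ is large. Taylor realized every value of $\gamma$ by uncountably many $\R^4$'s, and found $\R^4$'s with arbitrarily large $\gamma$ in $\CP$. He also proved that an $\R^4$ with $\gamma>0$ admits no Stein structure, and that $\gamma(R)\leq\beta_2(S)$ whenever $R$ lies in a spin Stein surface $S$.

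The first large $\R^4$'s in Stein surfaces are due to Bennett. Theorem 1.1 of \cite{B} states that they realize arbitrarily large finite values of $\gamma$, each by uncountably many compact equivalence classes. Her Stein surfaces are built for the purpose. They are spin, with $\beta_2\geq15$, and so they have to grow with the Taylor invariant. The values of $\gamma$ that occur are estimated but not determined, and the value $\infty$ is obtained in a Stein surface with infinite $\beta_2$ (Corollary 3.9 of \cite{B}). We know of no later improvement of these results.

We show that every value occurs, that one Stein surface suffices for all of them, and that this surface can be any simply connected one that is not spin.

\begin{theorem}\label{main}
Let $X$ be a simply connected Stein surface (open or compact), or more generally any simply connected smooth $4$-manifold, that is not spin. For every integer $n\geq1$, there is a family of $\R^4$'s in $X$ that all have Taylor invariant exactly $n$ and whose compact equivalence classes have the order type of $\R$.
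\end{theorem}

\noindent The same manifold also accommodates the value $\infty$. We call an intersection form \textit{indefinite} if it has classes of both positive and negative square.

\begin{addendum}\label{infinite}
Every $X$ as in Theorem \ref{main} contains uncountably many diffeomorphism types of $\R^4$'s with infinite Taylor invariant. If its intersection form is indefinite, then it contains a continuum of compact equivalence classes of them.
\end{addendum}

\noindent Both statements apply to a compact Stein surface with $\beta_2=1$, the disk bundle over $S^2$ with Euler number $-3$. By Taylor's inequality, both fail for every spin Stein surface with finite $\beta_2$. Large $\R^4$'s are nevertheless common in the spin case.

\begin{theorem}\label{nonzero}
Let $X$ be a simply connected smooth $4$-manifold whose intersection form is not identically zero. Then the conclusion of Theorem \ref{main} holds for $n=1$. It also holds for every integer $n\geq1$ such that $X$ contains some $\R^4$ with Taylor invariant at least $n$.
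\end{theorem}

\noindent Thus the affine quadric $z_1^2+z_2^2+z_3^2=1$ already contains uncountably many large $\R^4$'s. The hypothesis cannot be weakened to $\beta_2(X)\neq0$, because $\mathbb{C}^2$ has Stein open subsets homeomorphic to $S^2\times\R^2$ (Examples 2.5 of \cite{G5}).

Gauge theory supplies only lower bounds on $\gamma$. We get exact values from the following property of arbitrary exotic $\R^4$'s.

\begin{theorem}\label{ivt}
If $R$ is an $\R^4$ and $n$ is an integer with $0\leq n\leq\gamma(R)$, then $R$ contains an $\R^4$ with Taylor invariant exactly $n$.
\end{theorem}

The classical construction of large $\R^4$'s, described in \cite{G1} and used in \cite{Tay} and \cite{B}, splits a nonsmoothable topological summand from a closed smooth manifold. The $\R^4$ then appears as the complement of a topological spine in $\CPb$ or a sum of $S^2\times S^2$'s. Bennett reaches a Stein surface by controlling the first stage of a Casson handle in this spine. We use the same nonsmoothable summands, but work in $X$ from the start. Suppose that $X\#Z$ can be smoothed without changing the structure of $X$ outside a compact set. We use a theorem of Quinn to confine the change to a topological $1$-handlebody, and this lies in a topological ball because $X$ is simply connected. Smoothing near a $2$-complex by Quinn's theorem is a standard technique, used extensively by Gompf (see \cite{G5}, \cite{G6}). What we add is its application to the dual $2$-complex of an arbitrary compact submanifold, together with the observation that the resulting $1$-handlebody can be made smooth in steps that each lower the relevant Taylor invariant by at most one.

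None of our $\R^4$'s is itself Stein, and we do not settle whether a large $\R^4$ can be. Such an example would have $\gamma=0$. The recently announced exotic $4$-spheres would give large $\R^4$'s with $\gamma=0$, and \cite{V} asks whether certain of them are Stein. Nothing here depends on that announcement.

\vspace{1em}
\textbf{Organization:} Section 2 shows how to confine a change of smooth structure to a topological ball. Section 3 reviews the Taylor invariant and proves Theorem \ref{ivt}. Section 4 proves the other results and applies them to Stein surfaces.

\vspace{1em}
\textbf{Conventions:} Manifolds are oriented, and are connected unless we say otherwise. Embeddings and homeomorphisms of $4$-manifolds preserve orientation. An $\R^4$ is a smooth manifold homeomorphic to Euclidean $4$-space. The letter $X$ denotes a smooth, open $4$-manifold; the theorems above reduce to this case by deleting the boundary or a point. A compact subset of $X$ \textit{embeds} in a smooth manifold if one of its neighborhoods embeds smoothly. A \textit{$k$-handlebody} is a compact, smooth $4$-dimensional handlebody with all indices $\leq k$, and corners are smoothed without comment. We write $kY$ for the connected sum of $k$ copies of $Y$. A compact Stein surface means a Stein domain. Statements from \cite{B} are numbered as in the arXiv version.

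\section{Confining smooth structures to topological balls}

The goal of this section is to locate topological balls in $X$ that can be replaced by nonsmoothable manifolds with a puncture.

By a \textit{ball} in $X$ we mean the image $B$ of the closed unit ball under a topological embedding $\R^4\hookrightarrow X$. Its interior inherits a smooth structure from $X$ and so is an $\R^4$. It has arbitrarily small neighborhoods that are $\R^4$'s, and $X-B$ is homeomorphic to $X$ minus a point. Every compact subset of an $\R^4$ lies in the interior of a ball. Any finite collection of disjoint balls in a connected open set can be carried into a given nonempty open subset by a homeomorphism with compact support in that connected set: shrink the balls radially, and move their centers. In particular, the collection lies in the interior of a single ball.

Our main tool is Theorem 2.2.2 of \cite{Q} (see also Section 8.1 of \cite{FQ}), which we phrase in terms of smooth structures.

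\begin{quinn}
Let $k\leq2$, and let $\Sigma$ be a smooth structure on $D^k\times\R^{4-k}$ that is standard near the boundary. There are self-homeomorphisms $\varphi$ and $\psi$ of $D^k\times\R^{4-k}$, with compact support in the interior, such that $\psi^*\Sigma$ is standard on a neighborhood of $\varphi(D^k\times0)$. If $k\leq1$, then $\varphi$ can be taken to be the identity.
\end{quinn}

\noindent The case $k=0$ implies the topological disk theorem, that any two parametrized balls in a connected $4$-manifold differ by a compactly supported homeomorphism. So topological connected sums are well-defined, up to homeomorphisms that are the identity outside a compact set.

We fix some notation for a $2$-handlebody $H=V\cup h_1\cup\cdots\cup h_r$, where $V$ is the union of the $0$- and $1$-handles. Give each $2$-handle $h_j=D^2\times D^2$ coordinates $(x,y)$ in which the core is $y=0$ and the cocore is $x=0$. For $0<\epsilon<1$, let $V_\epsilon$ be obtained from $H$ by deleting the set $|x|<\epsilon$ from each $2$-handle. This is a $1$-handlebody that deformation retracts to $V$.

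\begin{lemma}\label{confine}
Let $N\subseteq X$ be a smooth, compact, connected, codimension-$0$ submanifold, and let $\Delta\subseteq\inter N$ be a ball. Suppose that $\Sigma$ is a smooth structure on $X-\Delta$ that agrees with the structure of $X$ near $X-\inter N$. Then there are a smoothly embedded $2$-handlebody $H=V\cup h_1\cup\cdots\cup h_r\subseteq N$, a number $0<\epsilon<1$, self-homeomorphisms $\varphi_j$ of $X$ supported in $\inter h_j$, and a self-homeomorphism $f$ of $X$ supported in $\inter N$, such that the set $A=\varphi_1\cdots\varphi_r(V_\epsilon)$ has the following properties:
\begin{enumerate}
\item $f^{-1}(\Delta)\subseteq\inter A$, and
\item $f^*\Sigma$ agrees with the structure of $X$ near $X-\inter A$.
\end{enumerate}
\end{lemma}

\begin{proof}
We call a smooth structure standard where it agrees with that of $X$. Choose a handle decomposition of $N$ with one $0$-handle and no $4$-handles. Choose a homeomorphism $f_0$ supported in $\inter N$ so that $\Delta_0=f_0^{-1}(\Delta)$ lies in the interior of the $0$-handle. Then $f_0^*\Sigma$ is defined on $X-\Delta_0$ and is standard near $X-\inter N$.

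We first remove the $3$-handles. In a $3$-handle $D^3\times D^1$, the subset $(\inter D^3)\times D^1$ is a copy of $D^1\times\R^3$ whose boundary lies in $\partial N$. Apply Quinn's theorem with $k=1$ to each of these, and compose $f_0$ with the resulting homeomorphisms to obtain $f_1$. Then $f_1^{-1}(\Delta)=\Delta_0$, and $f_1^*\Sigma$ is also standard near the cocores of the $3$-handles. Delete sufficiently thin tubular neighborhoods of these arcs from $N$, and call the result $H$. The structure $f_1^*\Sigma$ is standard near $X-\inter H$. Since $H$ consists of the handles of $N$ of index $\leq2$ and collars on the attaching regions of the $3$-handles, it is a $2$-handlebody $V\cup h_1\cup\cdots\cup h_r$ with $\Delta_0\subseteq\inter V$.

The subset $|x|<1$ of $h_j$ is a copy of $D^2\times\R^2$ whose boundary lies in $\partial H$ and whose central disk is the cocore $D_j^*$ of $h_j$. Quinn's theorem with $k=2$ provides $\varphi_j$ and $\psi_j$ supported in $\inter h_j$. Let $f=f_1\psi_1\cdots\psi_r$ and $\Phi=\varphi_1\cdots\varphi_r$. Then $f^*\Sigma$ is standard on an open set $O$ containing $X-\inter H$ and each $\Phi(D_j^*)$. The open set $\Phi^{-1}(O)$ contains $X-\inter H$ and each $D_j^*$, so it contains $X-\inter V_\epsilon$ for small $\epsilon$. This proves (2). Property (1) holds because each $\varphi_j$ and $\psi_j$ is the identity on $V$.
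\end{proof}

The smooth structure near $A$ may be complicated, but topologically $A$ is a thickened graph. This makes it easy to engulf.

\begin{lemma}\label{engulf}
Suppose that $A=\Phi(V')$, where $V'\subseteq X$ is a smoothly embedded, connected $1$-handlebody and $\Phi$ is a self-homeomorphism of $X$. If $W\subseteq X$ is a connected open set containing $A$ and $\pi_1(A)\to\pi_1(W)$ is trivial, then $A$ lies in the interior of a ball in $W$. If $\Phi$ is the identity, then the ball can be chosen to be smoothly embedded and standard.
\end{lemma}

\begin{proof}
The core graph of $V'$ is nullhomotopic in the smooth manifold $\Phi^{-1}(W)$. Homotopy implies isotopy for graphs in a $4$-manifold, and $V'$ can be isotoped into any neighborhood of its core. So a smooth ambient isotopy of $\Phi^{-1}(W)$ moves $V'$ into the interior of a coordinate ball. Undo the isotopy and apply $\Phi$.
\end{proof}

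\begin{definition}
Let $Z$ be a closed, simply connected topological $4$-manifold. A smooth, open $4$-manifold $W$ \textit{absorbs} $Z$ if $W\#Z$ has a smooth structure that agrees with the structure of $W$ outside a compact set. A ball absorbs $Z$ if its interior does.
\end{definition}

\noindent If $W$ absorbs $Z$, then so does every open manifold in which $W$ smoothly embeds. Likewise, $M\#Z$ is smoothable for every closed, smooth $M$ in which $W$ smoothly embeds.

\begin{theorem}\label{localize}
Suppose that a connected open subset $W\subseteq X$ absorbs $Z$ and that $\pi_1(W)\to\pi_1(X)$ is trivial. Then some ball in $X$ absorbs $Z$.
\end{theorem}

\begin{proof}
Form $X\#Z$ along a ball $\Delta\subseteq W$. It has a smooth structure that agrees with that of $X$ near $X-\inter N$, for some $N\subseteq W$ as in Lemma \ref{confine}. Apply that lemma to the restriction $\Sigma$ of this structure to $X-\Delta$. The map $f$ induces a homeomorphism from the connected sum formed along $f^{-1}(\Delta)$ to the one formed along $\Delta$. Pulling back gives a smooth structure on the former that agrees with the structure of $X$ on $X-A$. Since $A\subseteq W$, Lemma \ref{engulf} places $A$ in the interior of a ball in $X$. This ball absorbs $Z$.
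\end{proof}

We now find manifolds $Z$ to absorb. Let $F$ be the closed, simply connected topological $4$-manifold with positive definite intersection form $E_8\oplus E_8$. Its Kirby--Siebenmann invariant vanishes, so Freedman's classification (\cite{F}, \cite{FQ}) shows that $\CPb\#sF$ is homeomorphic to $\CPb\#16s\CP$ for each $s\geq1$.

\begin{lemma}\label{absorb}
Let $W$ be a smooth, open $4$-manifold.
\begin{enumerate}
\item If $H_2(W)$ has a spherical class of odd square, then $W$ absorbs $(S^2\times S^2)\#sF$ for every $s\geq1$.
\item If $W$ is simply connected and $H_2(W)$ has a class of square $-m\leq-2$, then $W$ absorbs $m\CP\#F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $Y$ is closed, smooth and simply connected, and that $W\#Y$ has an open subset $\Omega$ homeomorphic to $\CPb-\{\text{pt}\}$. By the disk theorem, the homeomorphism above can be chosen to be the identity near the puncture. This gives a homeomorphism $\Omega\#sF\to\Omega\#16s\CP$ that is the identity outside a compact set. The second sum can be formed smoothly, so $\Omega$ absorbs $sF$. Hence $W$ absorbs $Y\#sF$. It remains to find $\Omega$ in each case.

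For (1), let $Y=S^2\times S^2$. As observed by Wall \cite{W}, $W\#Y$ is diffeomorphic to $W\#\CP\#\CPb$. Indeed, these are the surgeries on a small circle with its two framings, and an isotopy of the circle that sweeps out a spherical class on which $w_2$ is nonzero exchanges the framings.

For (2), let $Y=m\CP$, with standard homology basis $e_1,\ldots,e_m$. If $\alpha$ is the given class, set $e=\alpha+e_1+\cdots+e_{m-1}$ and $\beta=e_1+e_m$. Then $e\cdot e=-1$, $e\cdot\beta=1$ and $\beta\cdot\beta=2$. Represent $e$ by an immersed sphere, and remove the interior of a small $B^4$ around an embedded point. We obtain an immersed disk in a simply connected $4$-manifold that has intersection number $1$ with a class of even square. Casson's Embedding Theorem \cite{C} states that such a disk is homotopic rel boundary to the first stage of an embedded Casson handle $CH$. By \cite{F}, the interior of $B^4\cup CH$ is homeomorphic to the $\R^2$-bundle over $S^2$ with Euler number $e\cdot e=-1$, which is $\CPb-\{\text{pt}\}$.
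\end{proof}

\section{Intermediate values of the Taylor invariant}

We begin with a form of the definition that applies to compact sets.

\begin{definition}
For a compact subset $K\subseteq X$, possibly disconnected, let $b(K)$ be the least $n$ such that $K$ embeds in a closed, connected, smooth, spin $4$-manifold $M$ with $\sigma(M)=0$ and $\beta_2(M)=2n$. Set $b(K)=\infty$ if there is no such $M$. The \textit{Taylor invariant} of an $\R^4$, $R$, is
\[\gamma(R)=\sup\{b(K)\mid K\subseteq R\text{ compact}\}.\]
\end{definition}

\noindent This agrees with Taylor's definition, because every compact subset of $R$ lies in the interior of one of the balls that he uses (Section 2 of \cite{Tay}). The number $b(K)$ is monotonic under inclusion. It is finite when $K$ has a spin neighborhood, as one sees by doubling. If $B$ is a ball, then every $\R^4$ that contains $B$ and lies in a sufficiently small neighborhood of $B$ has Taylor invariant $b(B)$.

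We need to know how $b$ changes when a handle is attached.

\begin{lemma}\label{cost}
Let $P$ be a smooth, compact, codimension-$0$ submanifold, possibly disconnected, of a closed spin $4$-manifold $M$ with $\sigma(M)=0$. Let $P'$ be obtained from $P$ by attaching a handle of index $k\in\{1,2\}$, and suppose that we are given an extension to $P'$ of the orientation and spin structure on $P$. Then $P'$ embeds, preserving its spin structure, in a closed spin manifold $M'$ with $\sigma(M')=0$ and $\beta_2(M')\leq\beta_2(M)+2(k-1)$.
\end{lemma}

\begin{proof}
Let $S^{k-1}\times D^{4-k}\subseteq\partial P$ be the attaching region, and let $\partial P\times[0,3]\subseteq M$ be an exterior collar. Obtain $M'$ by surgery on $S^{k-1}\times(D^{4-k}\times[1,2])$. Then $M'$ contains $D^k\times D^{4-k}\times\{1\}$, whose union with $P\cup(\partial P\times[0,1])$ is a copy of $P'$. The trace of the surgery is obtained from $M\times I$ by attaching the product of the given handle with $[1,2]$. The given spin structures therefore define one on the trace, so $M'$ is spin with signature zero. If $k=1$, then $M'=M\#(S^1\times S^3)$. If $k=2$, then the surgery raises the Euler characteristic by $2$ and does not raise $\beta_1$, so it raises $\beta_2$ by at most $2$.
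\end{proof}

\begin{cor}\label{join}
If $B$ and $B'$ are disjoint balls in $X$, then some ball $C\subseteq X$ contains both and has $b(C)=b(B\cup B')$.
\end{cor}

\begin{proof}
Choose disjoint, compact, connected, smooth neighborhoods of $B$ and $B'$ whose union has the same value of $b$ as $B\cup B'$. Join them by a $1$-handle in $X$ to obtain a connected manifold $P'$. Lemma \ref{cost} gives $b(P')=b(B\cup B')$. Let $C$ be any ball in $\inter P'$ containing $B$ and $B'$.
\end{proof}

We prove the intermediate value theorem in a relative form. The extra ball $T$ will be used in Section 4 to distinguish compact equivalence classes.

\begin{theorem}\label{relative}
Let $T$ and $\Delta$ be disjoint balls in $X$, and let $n$ be an integer with $b(T)\leq n\leq b(\Delta)$. Then there is a ball $C\subseteq X$ that contains $T$ and has $b(C)=n$.
\end{theorem}

\begin{proof}
Choose an $\R^4$, $E\subseteq X$, that contains $\Delta$ and whose closure is disjoint from $T$. Apply Lemma \ref{confine} with $\Delta\subseteq\inter N\subseteq N\subseteq E$, taking $\Sigma$ to be the smooth structure of $X$ itself. With the notation of that lemma, set
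\[A_i=\varphi_1\cdots\varphi_i(V_\epsilon),\qquad 0\leq i\leq r.\]
Each $A_i$ contains $V$, and $\pi_1(V)\to\pi_1(A_i)$ is an isomorphism. By Lemma \ref{engulf}, we can define integers
\[c_i=\min\{b(T\cup B)\mid B\subseteq E\text{ is a ball with }A_i\subseteq\inter B\}.\]
We will show that $c_0=b(T)$, that $c_r\geq b(\Delta)$, and that $c_{i+1}\leq c_i+1$. The first $c_i$ that is at least $n$ is then equal to $n$, and Corollary \ref{join} finishes the proof.

The set $A_0=V_\epsilon$ lies in the interior of a standard smooth ball $B\subseteq E$. Given an embedding of a compact neighborhood of $T$ in a closed manifold, there is room for $B$ in the complement. So $c_0=b(T)$.

For the second claim we argue as in Theorem 5.1 of \cite{Tay}. Suppose that $A=A_r$ embeds in a closed, smooth, spin manifold $M$ of signature zero. The structure $f^*\Sigma$ is now defined on all of $X$, and it agrees with $\Sigma$ near $\partial A$. We can therefore change the smooth structure of $M$ to $f^*\Sigma$ on the image of $\inter A$. The new manifold is homeomorphic to $M$, so it is spin with the same signature and second betti number. It contains a smooth copy of $f(\inter A)$, which is a neighborhood of $\Delta$. Hence $c_r\geq b(A)\geq b(\Delta)$.

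We turn to the inequality $c_{i+1}\leq c_i+1$. Choose a ball $B$ realizing $c_i$. Then there are an $\R^4$, $O$, with $B\subseteq O\subseteq E$, and a compact, smooth neighborhood $P_T$ of $T$ disjoint from $E$, such that $P_T\cup O$ smoothly embeds in a closed spin manifold $M$ with $\sigma(M)=0$ and $\beta_2(M)=2c_i$. Write $h=h_{i+1}$ and let $D$ be its core. Since the $\varphi_j$ have disjoint supports,
\[A_{i+1}\subseteq A_i\cup h\qquad\text{and}\qquad A_i\cap h=\{(x,y)\mid |x|\geq\epsilon\}.\]
In particular, $A_i$ is a smooth submanifold near $D$, and it meets $D$ in a collar of $\partial D$. So $A_i$ has a compact, connected, smooth neighborhood $P_0\subseteq O$ that meets $D$ in a slightly larger collar, with $\partial P_0$ transverse to $D$.

The intersection of $D$ with $B$ may be wild, so we keep only the part of $O$ needed to contract the loops in $A_i$. Choose smooth circles in $\inter V$ that generate $\pi_1(V)$. They bound immersed disks in $O$, which we put in general position with respect to each other, $\partial P_0$, $D$, and the circle $D\cap\partial P_0$. Let $P\subseteq O$ be the union of $P_0$ and a thin regular neighborhood of these disks. Then $\pi_1(V)\to\pi_1(\inter P)$ is trivial, and $P\cap D$ consists of the collar and finitely many small disks. Thus $G=D-\inter P$ is a \textit{connected} planar surface, properly embedded in $E-\inter P$. Let $P'\subseteq E$ be the union of $P$ and a tubular neighborhood of $G$. A connected surface is built from its boundary by attaching $1$-handles and a single $2$-handle, so $P'$ is obtained from $P$ in the same way.

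The spin structure that $P$ inherits from $M$ extends over $O$. Since $O$ is simply connected, this is the restriction of the unique spin structure on $E$, and so it extends over $P'$. Applying Lemma \ref{cost} to each handle gives
\[b(P_T\cup P')\leq c_i+1.\]

Finally, we move $A_{i+1}$ into $P'$. The interior of $P'$ contains $A_i\cup D$. Choose a vector field on $X$, compactly supported in $E$, that vanishes on $H-h$ and is given on $h$ by $-\rho(x)\,y\,\partial_y$, where $\rho\geq0$ equals $1$ for $|x|\leq\epsilon$ and vanishes near $|x|=1$. Its forward flow fixes $V$, maps $A_i$ into itself, and contracts the rest of $h$ toward $D$. Flowing for a long enough time gives a diffeomorphism $g$ with $g(A_i\cup h)\subseteq\inter P'$. So $A_{i+1}$ lies in the connected open set $W=g^{-1}(\inter P')\subseteq E$, and $\pi_1(A_{i+1})\to\pi_1(W)$ is trivial because $g$ fixes $V$. Lemma \ref{engulf} provides a ball $B'\subseteq W$ with $A_{i+1}\subseteq\inter B'$. Since $g$ carries $T\cup B'$ into $P_T\cup P'$, we conclude that $c_{i+1}\leq b(T\cup B')\leq c_i+1$.
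\end{proof}

\begin{proof}[Proof of Theorem \ref{ivt}]
Choose a ball $\Delta\subseteq R$ with $b(\Delta)\geq n$, and a standard smooth ball $T\subseteq R-\Delta$. Since $b(T)=0$, Theorem \ref{relative} gives a ball $C\subseteq R$ with $b(C)=n$. Any sufficiently small $\R^4$ containing $C$ has Taylor invariant $n$.
\end{proof}

\section{Large $\R^4$'s in simply connected Stein surfaces}

We now construct balls to play the roles of $T$ and $\Delta$ in Theorem \ref{relative}. The lower bounds on $b$ come from two theorems about closed, smooth $4$-manifolds, both valid for any fundamental group. By Donaldson \cite{D}, a definite intersection form of such a manifold is diagonalizable. By Furuta \cite{Fu}, if the manifold is spin and its form is the sum of $2s$ copies of $E_8$ and $t$ hyperbolic planes, with $s,t>0$, then $t\geq2s+1$.

To get upper bounds, we first discard all of the homology of $X$ except one class. The next lemma follows Casson's scheme for killing loops, but makes no attempt to keep the stages disjoint.

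\begin{lemma}\label{thin}
Suppose that $X$ is simply connected and $\alpha\in H_2(X)$. There are smoothly embedded $2$-handlebodies $N_1,N_2,\ldots$ in $X$, with $N_k\subseteq\inter N_{k+1}$, such that each $N_k$ is homotopy equivalent to a wedge of circles and one $2$-sphere, this sphere represents $\alpha$, and each $\pi_1(N_k)\to\pi_1(N_{k+1})$ is trivial.
\end{lemma}

\begin{proof}
Let $N_1$ be a regular neighborhood of a generically immersed sphere representing $\alpha$. Given $N_k$, choose disjoint circles in $\partial N_k$ that represent a free basis of $\pi_1(N_k)$ up to conjugacy. They bound generically immersed disks in $X$. By general position with respect to the cores of the handles, we can arrange that the interiors of these disks meet $N_k$ only in finitely many disjoint parallel copies of cocores of $2$-handles. Let $N_{k+1}$ be a regular neighborhood of the union of $N_k$ and the disks. It is a $2$-handlebody in which $\pi_1(N_k)$ dies.

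Attaching $2$-cells abstractly to $N_k$ along the circles gives a simply connected complex with the homology of $S^2$, hence one homotopy equivalent to $S^2$. Up to homotopy, $N_{k+1}$ is obtained from this complex by identifying finitely many disjoint pairs of points or disks. Each identification adds a circle as a wedge summand.
\end{proof}

\begin{lemma}\label{smallball}
Suppose that $X$ is simply connected and has a homology class of negative (resp.\ positive) square. Then there is a ball $T\subseteq X$ with $b(T)=1$ that absorbs a manifold $Z$ whose intersection form is positive (resp.\ negative) definite and not diagonalizable.
\end{lemma}

\begin{proof}
Reversing orientation exchanges the two cases, so assume that the square is negative. After doubling the class, we have $\alpha\in H_2(X)$ with $\alpha\cdot\alpha=-m$ for some positive, even $m$. Let $U=\bigcup_k N_k$ be given by Lemma \ref{thin}. This is a simply connected open set that carries $\alpha$. By Lemma \ref{absorb}(2) and Theorem \ref{localize}, some ball $T\subseteq U$ absorbs $Z=m\CP\#F$. The form of $Z$ is positive definite, and it is not diagonalizable because its vectors of square $1$ do not span.

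The ball $T$ lies in the interior of some $N_k$, which is spin because $m$ is even. The double of $N_k$ is then spin with $\sigma=0$ and $\beta_2=2$, so $b(T)\leq1$. If $T$ embedded in a closed $M$ with $\beta_2(M)=0$, then $M\#Z$ would be smoothable, contradicting Donaldson's theorem.
\end{proof}

The embedding in the next lemma is needed only for Addendum \ref{infinite}.

\begin{lemma}\label{bigball}
Suppose that $X$ is simply connected and has a homology class of odd, negative square. For every $s\geq1$, there is a ball $\Delta\subseteq X$ with $b(\Delta)\geq2s$ that embeds in $k\CPb$ for some $k$.
\end{lemma}

\begin{proof}
Let $\alpha$ be the class, with $\alpha\cdot\alpha=-m$, and take $N_1\subseteq N_2$ from Lemma \ref{thin}. We first embed $N_2$ topologically in some $k\CPb$. Abstractly attach $2$-handles to $N_2$ along a free basis of its fundamental group. This gives a simply connected $2$-handlebody $N'$ with $H_2(N')=\Z\alpha$. By duality, there are properly embedded surfaces $G_1,\ldots,G_{m-1}$ in $N'$, bounded by disjoint knots, with each $G_i\cdot\alpha=-1$. By changing crossings between the knots, we can arrange that $G_i\cdot G_j=0$ for $i\neq j$. Attach a $2$-handle along each knot, framed so that $G_i$ closes up to a class $e_i$ of square $-1$. The class $\alpha-e_1-\cdots-e_{m-1}$ has square $-1$ and is orthogonal to each $e_i$. So the new handlebody has intersection form $m\langle-1\rangle$, and its boundary is a homology sphere. Cap it with a contractible topological manifold \cite{F}. If the Kirby--Siebenmann invariant of the result is nonzero, take a connected sum away from $N_2$ with the nonsmoothable manifold homotopy equivalent to $\CPb$. By Freedman's classification, we obtain a manifold homeomorphic to $k\CPb$, with $k=m$ or $m+1$.

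We thus have a topological embedding $\iota:\Omega\hookrightarrow k\CPb$, where $\Omega\subseteq X$ is the union of $N_2$ and an open exterior collar. Let $\Sigma$ be the smooth structure on $\Omega$ pulled back by $\iota$. Apply Quinn's theorem to the handles of $N_2$ in order of increasing index, thinning the $0$- and $1$-handles as they are straightened. This produces compactly supported self-homeomorphisms $\Phi$ and $\Psi$ of $\Omega$ such that $\Psi^*\Sigma$ agrees with the structure of $X$ near $\Phi(K)$, where $K$ is the union of the thinned $0$- and $1$-handles and the cores of the $2$-handles. An ambient isotopy of $\Omega$, with final map $g$, compresses $N_2$ into as small a neighborhood of $K$ as we like. Setting $W_i=\Phi g(\inter N_i)$ for $i=1,2$, we can therefore assume that $\iota\Psi$ embeds $W_2$ smoothly in $k\CPb$.

The pair $(W_2,W_1)$ is homeomorphic to $(\inter N_2,\inter N_1)$. So $W_1$ has a spherical class of odd square, and $\pi_1(W_1)\to\pi_1(W_2)$ is trivial. By Lemma \ref{absorb}(1) and Theorem \ref{localize}, some ball $\Delta\subseteq W_2$ absorbs $(S^2\times S^2)\#sF$. Suppose that $\Delta$ embeds in a closed spin manifold $M$ with $\sigma(M)=0$ and $\beta_2(M)=2n$. Then $M\#(S^2\times S^2)\#sF$ is smoothable and spin, and its form is the sum of $2s$ copies of $E_8$ and $n+1$ hyperbolic planes. Furuta's theorem gives $n\geq2s$.
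\end{proof}

We distinguish compact equivalence classes by the periodic end argument of Taubes \cite{Tau}, as developed by Gompf in \cite{G2} and \cite{G3} (see also Section 9.4 of \cite{GS}). We use the following case of Theorem 1.4 of \cite{Tau}. Suppose that a smooth, simply connected, open $4$-manifold has a single end, which is smoothly periodic with a simply connected period bounded by two flat topological $3$-spheres. If its intersection form is definite, then its second homology is generated by classes of square $\pm1$.

\begin{lemma}\label{periodic}
Suppose that a ball $B$ absorbs a manifold $Z$ whose intersection form is definite and not diagonalizable. For $k\geq0$, let $Y=k\CP$ if $Z$ is positive definite and $Y=k\CPb$ if it is negative definite. Then $B$ does not embed in $(\inter B)\#Y$.
\end{lemma}

\begin{proof}
Suppose that $j$ is such an embedding. Then $(B\#Y)-\inter j(B)$ is a simply connected topological cobordism between $3$-spheres with the intersection form of $Y$, and $j$ is a diffeomorphism between neighborhoods of these spheres. Start with the smoothing of $B\#Z$ that is unchanged near $\partial B$, and use $j$ to attach infinitely many copies of the cobordism in succession. The result is a smooth, simply connected manifold with a periodic end. Its intersection form is the sum of that of $Z$ and infinitely many copies of that of $Y$. This is definite but is not generated by classes of square $\pm1$, contradicting Taubes's theorem.
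\end{proof}

Following \cite{G2}, we call a ball \textit{shaved} if its boundary is a smooth submanifold near some point. Within any neighborhood of a ball $B$, there is a \textit{radial family} of shaved balls $B_t$, $t\in(0,1)$, with $B\subseteq\inter B_t$ and $B_t\subseteq\inter B_u$ for $t<u$. To see this, choose a homeomorphism from $\R^4$ to a small neighborhood of $B$, make it smooth near a ray from the origin by Quinn's theorem, and take the images of large round balls.

\begin{proof}[Proof of Theorems \ref{nonzero} and \ref{main}]
Suppose that $X$ is simply connected with nonzero intersection form. Then it has a class of nonzero square, so Lemma \ref{smallball} shows that it contains an $\R^4$ with $\gamma=1$. It therefore suffices to prove the second claim of Theorem \ref{nonzero}.

Suppose that $X$ contains an $\R^4$ with $\gamma\geq n\geq1$, and choose a ball $\Delta$ in it with $b(\Delta)\geq n$. The manifold $X-\Delta$ is simply connected and has the same intersection form as $X$. So it contains a ball $T$ as in Lemma \ref{smallball}, absorbing some definite, nondiagonalizable $Z$. Theorem \ref{relative} gives a ball $C\supseteq T$ with $b(C)=n$. Choose a radial family $C_t$ so close to $C$ that each $R_t=\inter C_t$ has $\gamma(R_t)=n$. If $t<u$, then $R_t\leq R_u$ by inclusion. On the other hand, $C_t$ is a compact subset of $R_u$ that absorbs $Z$, so Lemma \ref{periodic} with $k=0$ shows that it does not embed in $R_t$. Hence $R_t\leq R_u$ if and only if $t\leq u$, which proves Theorem \ref{nonzero}.

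If $X$ is simply connected and not spin, then it has a class of odd square. Reversing the orientation of $X$ does not affect the statements to be proved, so we can assume that this square is negative. By Lemma \ref{bigball}, $X$ contains $\R^4$'s with arbitrarily large Taylor invariant. Theorem \ref{main} now follows from Theorem \ref{nonzero}.
\end{proof}

For the addendum we need two facts about end-sums. Disjoint shaved balls $B,B'\subseteq X$ can be joined by a smooth $1$-handle to form a shaved ball whose interior is the end-sum $\inter B\,\natural\,\inter B'$. This end-sum smoothly embeds in $\inter B\,\#\,\inter B'$. Both facts can be found in \cite{Tay}, in Section 2 and the proof of Lemma 5.2.

\begin{proof}[Proof of Addendum \ref{infinite}]
Again assume that $X$ has a class of odd, negative square. Starting with any shaved ball $C_0$, we construct shaved balls $C_0\subseteq C_1\subseteq\cdots$ as follows. Given $C_{s-1}$, apply Lemma \ref{bigball} to $X-C_{s-1}$ and enlarge the resulting ball slightly. This gives a shaved ball $B_s$, disjoint from $C_{s-1}$, that embeds in a sum of $\CPb$'s and has $\gamma(\inter B_s)\geq2s$. Join it to $C_{s-1}$ to form $C_s$. The union
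\[R(C_0)=\bigcup_{s}\inter C_s\subseteq X\]
is an $\R^4$, since a monotone union of open cells is an open cell \cite{Br}. It contains each $\inter B_s$, so its Taylor invariant is infinite. Each of its compact subsets lies in some $\inter C_s$, and therefore embeds in $(\inter C_0)\#k\CPb$ for some $k$.

First let $C_0$ be a standard smooth ball. Then every compact subset of $R(C_0)$ embeds in a closed, simply connected, negative definite manifold. Under this hypothesis, Theorem 7.1 of \cite{G6} and its proof give uncountably many diffeomorphism types of $\R^4$'s that each embed in $R(C_0)$ and contain a copy of it. (The same step is used in Corollary 3.9 of \cite{B}.) This proves the first claim.

Now suppose that $X$ also has a class of positive square. Lemma \ref{smallball} gives a ball $T$ that absorbs a negative definite, nondiagonalizable $Z$. Choose a radial family $T_t$ around $T$, and construct $R(T_t)$ for each $t\in(0,1)$. If $t<u$, then $T_t$ is a compact subset of $R(T_u)$. If it embedded in $R(T_t)$, then it would embed in some $(\inter T_t)\#k\CPb$, contradicting Lemma \ref{periodic}. So no two of the $R(T_t)$ are compactly equivalent.
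\end{proof}

Combining these results with Taylor's inequality gives a dichotomy for Stein surfaces.

\begin{cor}\label{dichotomy}
Let $S$ be a simply connected Stein surface with $\beta_2(S)<\infty$, and let $\Gamma(S)$ be the set of Taylor invariants of the $\R^4$'s in $S$. If $S$ is not spin, then $\Gamma(S)=\{0,1,2,\ldots,\infty\}$. If $S$ is spin, then $\Gamma(S)=\{0,1,\ldots,g\}$ for some $g\leq\beta_2(S)$, and $g\geq1$ whenever the intersection form is nonzero.
\end{cor}

\begin{proof}
A coordinate chart has $\gamma=0$. The first claim then follows from Theorem \ref{main} and Addendum \ref{infinite}. If $S$ is spin, then $\Gamma(S)$ is bounded by $\beta_2(S)$ by Theorem 4.3 of \cite{Tay}, and the rest follows from Theorems \ref{ivt} and \ref{nonzero}.
\end{proof}

\begin{example}
For $m\geq2$, let $S_m$ be the disk bundle over $S^2$ with Euler number $-m$. It is a compact Stein surface by the criterion in \cite{G4}, since the unknot has a Legendrian representative with Thurston--Bennequin number $1-m$. Corollary \ref{dichotomy} gives
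\[\Gamma(S_m)=\begin{cases}\{0,1\}&\text{if $m$ is even,}\\ \{0,1,2,\ldots,\infty\}&\text{if $m$ is odd.}\end{cases}\]
Each positive integer in this set is realized in $S_m$ by a continuum of compact equivalence classes. The interior of $S_2$ is diffeomorphic to the quadric from the introduction. These examples have the least possible second betti number among simply connected Stein surfaces, because $\beta_2(S)=0$ forces $S$ to be contractible, and then $\Gamma(S)=\{0\}$.
\end{example}

The $\R^4$'s of Theorem 3.4 of \cite{B} all embed in $\CPb$. Our last corollary shows that lying in a Stein surface does not force any embedding of this kind.

\begin{cor}\label{indefinite}
Suppose that $X$ is simply connected and not spin, with indefinite intersection form. For each $n\geq2$, the $\R^4$'s in Theorem \ref{main} can be chosen to share a compact subset that embeds in no closed, smooth, definite $4$-manifold.
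\end{cor}

\begin{proof}
Choose a ball $\Delta$ with $b(\Delta)\geq n$. Apply Lemma \ref{smallball} twice, once with each sign, to obtain a ball $T_+\subseteq X-\Delta$ and a ball $T_-\subseteq X-(\Delta\cup T_+)$. Taking a connected sum shows that $b(T_+\cup T_-)\leq2$. By Corollary \ref{join}, both lie in a ball $T\subseteq X-\Delta$ with $b(T)\leq2$. This ball absorbs nondiagonalizable definite manifolds of both signs, so by Donaldson's theorem it embeds in no closed, definite manifold. Now use $T$ in the proof of Theorem \ref{nonzero}.
\end{proof}

\begin{example}
The positive $(2,5)$ torus knot has a Legendrian representative with Thurston--Bennequin number $3$. So attaching $2$-handles to $B^4$ along the split union of this knot with framing $2$ and an unknot with framing $-3$ gives a compact Stein surface with intersection form $\langle2\rangle\oplus\langle-3\rangle$. This single surface contains a continuum of compact equivalence classes of $\R^4$'s with Taylor invariant $n$ for every $n\in\{1,2,\ldots,\infty\}$. Corollary \ref{indefinite} applies to it as well.
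\end{example}

\begin{remark}
The $\R^4$'s in Theorems \ref{main} and \ref{nonzero} are interiors of shaved balls. A shaved embedding in an open Stein surface is the only property of an $\R^4$ used in the proof of Lemma 4.2 of \cite{B}. Bennett's argument therefore shows that an open Stein surface keeps its adjunction inequality after end-summing with any of the $\R^4$'s that Theorem \ref{main} places in $S_3$. The Taylor invariant of the summand can now be any prescribed positive integer.
\end{remark}

\end{document}
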